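\documentclass[11pt]{amsart}

\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\def\ch{{\rm ch}}
\def\pr{{\rm Pr}}
\def\Bin{{\rm Bin}}

\title{The gap between dynamic choosability and choice number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\ch(G)$ and $\ch_r(G)$ be the choice number and the $r$-dynamic choosability of a graph $G$. For large $\Delta$, we prove that the maximum of $\ch_r(G)-\ch(G)$ over graphs with all degrees between $\delta\geq 2r$ and $\Delta$ has order $\Delta\min\{1,(r+\log\Delta)/\delta\}$. For $d$-regular graphs the maximum is therefore $\Theta(r+\log d)$, whereas the upper bound of Kim and Ok grows as a power of $d$ when $r\geq 3$. For fixed $r$, we also find the order of the maximum under the restriction $\ch(G)\leq \ell$, whenever $\ell,\delta\geq\log\Delta$. Finally, we prove a version of the theorem of Kim and Ok that assumes nothing about the maximum degree.
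\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Suppose that every machine in a network stores one type of resource, chosen from the types it supports, and that linked machines must store different types. Suppose also that every machine should find at least $r$ types on the machines linked to it. How many more types must each machine support because of this last requirement? The answer is measured by the gap between two list coloring parameters, which we now define.

All graphs are finite and simple. We write $N_G(v)$ and $d_G(v)$ for the neighborhood and the degree of a vertex $v$, and $\Delta(G)$ and $\delta(G)$ for the maximum and minimum degree. We put $\mathbb N=\{1,2,\dots\}$ and $[k]=\{1,\dots,k\}$. Logarithms are natural.

A proper coloring of $G$ is \emph{$r$-dynamic} if at least $\min\{r,d_G(v)\}$ colors appear on $N_G(v)$ for every vertex $v$. The least number of colors in such a coloring is $\chi_r(G)$. The graph is \emph{$k$-choosable} if a proper coloring can be chosen from any lists of $k$ colors at the vertices, and the \emph{choice number} $\ch(G)$ is the least such $k$. Asking for an $r$-dynamic coloring instead defines the \emph{$r$-dynamic choosability} $\ch_r(G)$. See \cite{CFLX} for a survey.

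Montgomery \cite{M} introduced dynamic coloring and conjectured that $\chi_2(G)\leq\chi(G)+2$ for regular graphs. Bowler et al.~\cite{BELMPS} disproved this with regular graphs satisfying $\chi_r(G)=r\chi(G)$. On the other hand, Alishahi \cite{Al} proved $\chi_2(G)\leq\chi(G)+O(\log d)$ for $d$-regular graphs. Taherkhani \cite{T} extended this to $\chi_r(G)\leq \chi(G)+O(r\Delta\log(\Delta)/\delta)$ for graphs of maximum degree $\Delta$ and minimum degree $\delta\geq r\log(2er(\Delta^2+1))$. Dai, Ouyang and Pirot \cite{DOP} obtained bounds of the same kind for odd colorings.

For list coloring, Esperet \cite{E} showed that $\ch_2(G)$ can be arbitrarily large while $\ch(G)=\chi_2(G)=3$, so some assumption on the degrees is needed. Alishahi \cite{Al} used random sublists to prove $\ch_2(G)\leq\lceil(1+\epsilon)\ch(G)\rceil$ for regular graphs of large degree. Kim and Ok proved the following general bound.

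\begin{theorem}[Kim and Ok \cite{KO}]\label{thm:KO}
Let $r\geq 2$ and $s\geq r-1$ be integers, and let $G$ have maximum degree $\Delta$, minimum degree $\delta$ and choice number $\ell$. Then $\ch_r(G)\leq \ell+s+r-2$, provided that
$$\delta\geq\big((r+1)\log\Delta+(r-1)\log r+1\big)\Big(\frac{\ell+s}{s}\Big)^{r-1}.$$
\end{theorem}

For $d$-regular graphs and fixed $r$, this bounds the gap $\ch_r(G)-\ch(G)$ by $O\big((d^{r-2}\log d)^{1/(r-1)}\big)$. Our main result improves both factors in the hypothesis. We have not optimized the constants.

\begin{theorem}\label{thm:main}
Let $r\geq 2$, and let $G$ be a graph with $\Delta(G)=\Delta$, $\delta(G)=\delta\geq 2r$ and $\ch(G)=\ell$.
\begin{enumerate}[\rm (i)]
\item We have $\displaystyle \ch_r(G)\leq \ell+512\,\Delta\min\Big\{1,\frac{r+\log\Delta}{\delta}\Big\}$.
\item If $s\in\mathbb N$ and $\displaystyle \delta\geq 25r\min\{\log\Delta,\ell\log\ell\}\Big(\frac{\ell+s}{s}\Big)^{r-1}$, then $\ch_r(G)\leq\ell+s+r-2$.
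\end{enumerate}
In particular, there is a constant $C=C(r)$ such that $\ch_r(G)\leq \ell+s$ for every integer $s$ with $r-1\leq s\leq\ell$ and
\begin{equation}\label{eq:upper}
\delta\geq C\,\min\{\log\Delta,\ \ell\log\ell\}\cdot\min\Big\{\frac{\Delta}{s},\ \Big(\frac{\ell}{s}\Big)^{r-1}\Big\}.
\end{equation}
\end{theorem}

Most of our work goes into the following converse.

\begin{theorem}\label{thm:lower}
For every $r\geq 2$ there is a constant $c=c(r)\in(0,1)$ with the following property. Let $s,\ell,\delta,\Delta\in\mathbb N$ satisfy $s\leq c\ell$, $\ell\leq c\Delta$, $r\leq\delta\leq\Delta$ and
\begin{equation}\label{eq:lower}
\delta\leq c\,\min\{\log\Delta,\ \ell\log(2s)\}\cdot\min\Big\{\frac{\Delta}{s},\ \Big(\frac{\ell}{s}\Big)^{r-1}\Big\}.
\end{equation}
Then there is a graph $G$ with $\delta(G)=\delta$, $\Delta(G)\leq\Delta$, $\ch(G)=\ell$ and $\ch_r(G)\geq\chi_r(G)>\ell+s$.
\end{theorem}

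The right sides of \eqref{eq:upper} and \eqref{eq:lower} agree up to a constant factor if $\log\Delta=O(\ell)$, and also if $s\geq\ell^{\Omega(1)}$. The first case includes all graphs with $\Delta\leq\delta^{O(1)}$, since $\ell=\Omega(\log\delta)$ by a theorem of Alon \cite{A}. When $\Delta$ is superexponential in $\ell$ and $s=\ell^{o(1)}$, a factor of at most $O(\log\ell)$ separates the two conditions, and we have not been able to remove it.

One consequence is Corollary~\ref{cor:degrees}: the bound in Theorem~\ref{thm:main}(i) is optimal up to an absolute constant for all $r\geq 2$, all large $\Delta$ and all $2r\leq\delta\leq\Delta$. In particular, the largest gap for $d$-regular graphs is $\Theta(r+\log d)$, so the list version of Montgomery's conjecture fails with any constant in place of $2$. Another is Corollary~\ref{cor:full}, which gives the order of the largest gap when the choice number is also restricted.

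We prove Theorem~\ref{thm:lower} in Section~\ref{sec:construction} and Theorem~\ref{thm:main} in Section~\ref{sec:proof}. The consequences are derived in Section~\ref{sec:consequences}. We use the Chernoff bounds \cite{AS} in the following form: if $\xi$ is a sum of independent indicator variables, then $\pr(\xi\leq\mu/2)\leq e^{-\mu/8}$ for $0\leq \mu\leq\mathbb E\xi$, and $\pr(\xi\geq 2\mu)\leq e^{-\mu/3}$ for $\mu\geq\mathbb E\xi$.

\section{Graphs with a large gap}\label{sec:construction}

Our graphs consist of many blocks, each containing a large clique joined to some smaller sets called cells. When few colors are available, the clique forces many cells to use only $r-1$ colors. Edges between the blocks, placed along an expander, force many of these cells to use the same $r-1$ colors. Finally, extra vertices whose neighborhoods lie in unions of cells detect this. The last step follows Bowler et al.~\cite{BELMPS}. Joining a large clique to keep the choice number close to the chromatic number is an idea of Ohba \cite{O}, and choosing from lists by distributing the colors at random goes back to \cite{ERT}.

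We begin with two standard lemmas.

\begin{lemma}\label{lem:expander}
For all $n,b\in\mathbb N$ there is an $n$-vertex graph $X$ with $\Delta(X)\leq 32b^3$ in which any two disjoint sets of at least $n/b$ vertices are joined by an edge.
\end{lemma}

\begin{proof}
Choose $8b^2n$ ordered pairs of vertices uniformly and independently, and take them as edges, ignoring loops and repetitions. Two given disjoint sets of size at least $n/(2b)$ are unjoined with probability at most $e^{-2n}$. As $3^ne^{-2n}<1$, in some outcome all such pairs of sets are joined. At most $n/(2b)$ vertices have degree above $32b^3$. Delete all edges at these vertices.
\end{proof}

\begin{lemma}\label{lem:pad}
Let $H$ be $\ell$-choosable with $\Delta(H)\leq\Delta$. If $2\leq\delta\leq\Delta$ and $2\delta<2^{\ell-1}$, then $H$ is a subgraph of an $\ell$-choosable graph $G$ with all degrees in $[\delta,\Delta]$, such that $N_G(v)=N_H(v)$ whenever $d_H(v)\geq\delta$.
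\end{lemma}

\begin{proof}
Take two copies of $H$. While a vertex $v$ of $H$ and its copy $v'$ have degree less than $\delta$, add a new $K_{\delta,\delta}$ and replace one of its edges $xy$ by $vx$ and $v'y$. To color from lists of size $\ell$, first color both copies of $H$. Every new vertex keeps at least $\ell-1$ colors. Moreover $K_{\delta,\delta}$ is $(\ell-1)$-choosable: if each color is given to a random side, the expected number of vertices left with no color is at most $2\delta\cdot 2^{-(\ell-1)}<1$.
\end{proof}

We now fix the parameters. Put $a=r-1$ and $\gamma=1/(40a)$. Choose $B=B(r)\in\mathbb N$ so large that, with $b=48aB$ and $D=32b^3$,
\begin{equation}\label{eq:B}
16e(D+1)e^{-B/4}\leq 1/2.
\end{equation}
Let $s,\ell,\delta,\Delta$ be as in Theorem~\ref{thm:lower}, where $c$ is sufficiently small in terms of $r$. In this section $o(1)$ denotes a quantity that tends to $0$ as $c\to0$ with $r$ fixed, uniformly in $s,\ell,\delta,\Delta$. Note that $\ell\geq 1/c$. Let $\mu_1$ and $\mu_2$ be the first and second minimum in \eqref{eq:lower}; both tend to infinity as $c\to 0$. Set
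$$g=4^{3a+3}\lceil\sqrt s\,\rceil,\qquad t=g^2,\qquad k=\lceil\sqrt c\,\mu_1\rceil,\qquad m=\lceil\sqrt c\,\mu_2\rceil,\qquad n=4b^ak.$$
Then $km\geq\delta$ and $4s\leq t=O_r(s)$. Since $k=o(\mu_1)$, $m=o(\mu_2)$ and $\log(2s)\leq 2\log g$, we have
\begin{equation}\label{eq:par}
t=o(\ell),\qquad n=o(\log\Delta),\qquad n=o(\ell\log g),\qquad mt=o(\Delta),\qquad m(t/\ell)^a=o(1).
\end{equation}
In particular $g\leq\sqrt\ell$, $n\leq\ell^2$ and $m\leq\ell^a$. Let $T$ be a multiple of $t$ with $\ell/(2B)\leq T\leq\ell/B$, and let $X$ be given by Lemma~\ref{lem:expander}. Call the elements of $[T]$ \emph{rows} and the vertices of $X$ \emph{columns}. Split the rows into \emph{bands} of $t$ rows each. We define a graph $G_0$ as follows.

\begin{itemize}
\item For each row $i$ and column $x$ there is a \emph{cell}. It consists of $a$ pairwise adjacent \emph{controls} $z(i,x,1),\dots,z(i,x,a)$ and $m$ \emph{outputs}. There are no other edges inside a cell.
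\item For each band and column there is a \emph{block}. It consists of the corresponding $t$ cells and a clique $Q$ on $q=\ell-at-t/4$ new vertices. Any two of these $t+1$ sets are completely joined.
\item For $h\in[a]$, the controls $z(i,x,h)$ form the $h$th \emph{layer}. We join $z(i,x,h)$ to $z(i',x',h)$ whenever $i\neq i'$ and either $x=x'$ or $xx'\in E(X)$.
\item For each set of $k$ cells in a common row there is an \emph{apex}, a new vertex adjacent to exactly $\delta$ of the outputs in these cells.
\end{itemize}
Every vertex other than an apex has degree at most $\ell+mt+(D+1)T+2^n=o(\Delta)$. Hence $\Delta(G_0)\leq\Delta$.

\begin{lemma}\label{lem:rigid}
In every proper coloring of $G_0$ with at most $\ell+t/4$ colors, some apex has at most $a$ colors in its neighborhood.
\end{lemma}

\begin{proof}
The cells of a block use disjoint sets of at least $a$ colors each, and at most $\ell+t/4-q=at+t/2$ colors in total. So at least half of them use exactly $a$ colors, namely the colors of their controls. Call such cells \emph{tight}.

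Call the control $z(i,x,h)$ \emph{rare} if its color appears on fewer than $n/b$ controls in row $i$ of layer $h$. Fix a layer and a color, and let $S_i$ be the set of columns in which row $i$ of this layer has a rare control of this color. The sets $S_i$ are disjoint, each has size less than $n/b$, and $X$ has no edge between two of them. If their total size were at least $3n/b$, we could split them into two families whose unions both have size at least $n/b$, contrary to the choice of $X$. Summing over the layers and colors, the number of rare controls is at most
$$a\cdot 2\ell\cdot\frac{3n}{b}=\frac{\ell n}{8B}\leq\frac{Tn}{4}.$$

Thus some row contains at least $n/4$ tight cells with no rare control. In each layer, the controls of this row that are not rare use at most $b$ colors. Hence at least $n/(4b^a)=k$ of these cells use the same $a$ colors. The apex of $k$ such cells is as required.
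\end{proof}

It remains to show that $G_0$ is $\ell$-choosable. Fix lists $L(v)$ of size $\ell$. The apexes will be colored last, so we must keep track of the colors used in each row. Call a set of colors \emph{thin} if it contains fewer than $\ell/(3a+3)$ colors from the list of each apex.

\begin{lemma}\label{lem:thin}
A random set containing each color independently with probability at most $1/g$ is thin with probability at least $1-e^{-\ell/2}$. Moreover, given at most $\ell^{a+2}$ sets of at least $\ell/16$ colors each, some thin set meets all of them.
\end{lemma}

\begin{proof}
There are at most $T2^n=g^{o(\ell)}$ apexes, by \eqref{eq:par}. Since $g^{1/(6a+6)}\geq 2$, the random set fails to be thin with probability at most
$$g^{o(\ell)}\,2^\ell g^{-\ell/(3a+3)}\leq g^{-(1-o(1))\ell/(6a+6)}\leq e^{-\ell/2}.$$
For the second statement, include each color with probability $1/g\geq\ell^{-1/2}$. Some given set is missed with probability at most $\ell^{a+2}e^{-\sqrt\ell/16}=o(1)$.
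\end{proof}

\begin{lemma}\label{lem:layer}
Suppose each control in one layer has a sublist of size at least $\ell/2$. Then the layer has a proper coloring from the sublists in which the colors of each row are covered by two thin sets.
\end{lemma}

\begin{proof}
Independently label each color by $0$ with probability $1/2$, and by each $i\in[T]$ with probability $1/(2T)$. A control in row $i$ takes a color with label $i$ from its sublist if it can; otherwise it is \emph{left over}. This partial coloring is proper, because each row of the layer is independent.

Put $y=\lceil\ell/(16(D+1))\rceil$. Consider $y$ controls of the layer in one column, and let $n_\alpha$ be the number of their sublists containing the color $\alpha$. They lie in distinct rows, so all of them are left over with probability
$$\prod_\alpha\Big(1-\frac{n_\alpha}{2T}\Big)\leq e^{-y\ell/(4T)}\leq e^{-yB/4}.$$
By \eqref{eq:B}, the probability that some column has at least $y$ leftover controls is at most $n(eT/y)^ye^{-yB/4}\leq n2^{-y}=o(1)$. Also, with probability $1-o(1)$, every sublist has at least $\ell/8$ colors with label $0$, and for every $i\in[T]$ the colors with label $i$ form a thin set. These facts follow from the Chernoff bound and Lemma~\ref{lem:thin}. Fix a labeling with all three properties.

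Each control now has fewer than $\ell/16$ leftover neighbors in the layer. Color the leftover controls row by row. When a row is reached, each of its leftover controls has at least $\ell/16$ colors with label $0$ that are not used on its neighbors in the layer. By Lemma~\ref{lem:thin}, we can choose these colors from one thin set.
\end{proof}

\begin{lemma}\label{lem:choosable}
The graph $G_0$ has a proper coloring from the lists $L$.
\end{lemma}

\begin{proof}
For each block, let $U$ be a set of $\ell$ colors that occur in the largest numbers of lists of its clique $Q$, with ties broken arbitrarily. For a vertex $v$ of the block put
$$j(v)=|L(v)\setminus U|=|U\setminus L(v)|\qquad\text{and}\qquad \omega(v)=e^{-\gamma j(v)/(4t)}.$$
The symbols $U$ and $Q$, and later $Z$, $R$ and $F$, always refer to the block under discussion. We will give each cell $a$ colors of $U$. An output with small $j(v)$ can usually use one of these, and an output with large $j(v)$ can usually use a color outside $U$.

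\medskip\noindent\emph{Step 1: the controls.}
For a cell and a set $Y\subseteq U$ with $|Y|\leq a$, define
$$w(Y)=\sum_{v:\,L(v)\cap Y=\emptyset}\Big(\frac{j(v)}{\ell}\Big)^{a-|Y|}\omega(v),$$
where $v$ ranges over the outputs of the cell. Since $x^ae^{-x}\leq a^a$ for $x\geq 0$, \eqref{eq:par} gives
$$w(\emptyset)\leq m\Big(\frac{4at}{\gamma\ell}\Big)^a=o(1).$$
Suppose $|Y|<a$. The list of $v$ misses only $j(v)$ colors of $U$, so $\sum_{\alpha\in U\setminus Y}w(Y\cup\{\alpha\})\leq\ell\, w(Y)$. Call $\alpha\in U\setminus Y$ \emph{bad for $Y$} if $w(Y\cup\{\alpha\})>4w(Y)$. At most $\ell/4$ colors are bad for $Y$.

Start with $Y=\emptyset$ in every cell, and color the layers in turn. From the list of each control in the current layer, delete the colors that are bad for the current set $Y$ of its cell, and the colors already used in its block. At least $\ell-\ell/4-at\geq\ell/2$ colors remain, so we can color the layer by Lemma~\ref{lem:layer}. Whenever a control receives a color in $U$, add this color to the set $Y$ of its cell. Edges between different layers lie inside blocks, so the controls are properly colored. In particular, the sets $Y$ within a block are disjoint.

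Next enlarge every $Y$ to size exactly $a$. Do this row by row, using at most $a$ rounds for each row. In a round, every cell of the row with $|Y|<a$ adds a color of $U$ that is not bad for $Y$ and lies in none of the sets $Y$ of its block. There are at least $\ell/2$ such colors, and the cells of a row lie in different blocks. By Lemma~\ref{lem:thin}, the colors added in a round can be taken from one thin set.

The final sets $Y$ within a block are disjoint, and those within a row are covered by $2a+a=3a$ thin sets. Give each output a color from the set $Y$ of its cell, if its list contains one. The coloring remains proper. Call the other outputs \emph{exceptional}. In every cell,
\begin{equation}\label{eq:weight}
\sum_{v\text{ exceptional}}\omega(v)=w(Y)\leq 4^aw(\emptyset)\leq\frac1{64}.
\end{equation}
In each block, let $Z$ consist of the colors of the controls and the colors in the sets $Y$. Then $|Z\cap U|=at$ and $|Z\setminus U|\leq at$. For an exceptional output $v$ put $A(v)=L(v)\setminus(U\cup Z)$, so that $|A(v)|\geq j(v)-at$.

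\medskip\noindent\emph{Step 2: palettes for the rows.}
Consider one band. Split its $t=g^2$ rows into $g$ groups of $g$ rows, and give each color independently to a uniformly random group. The \emph{palette} $P_i$ of row $i$ is the set of colors given to its group. Call an exceptional output $v$ in row $i$ \emph{unlucky} if
$$|A(v)|\geq t\qquad\text{and}\qquad|A(v)\cap P_i|<|A(v)|/(2g).$$
If $|A(v)|\geq t$, then $j(v)\leq(a+1)|A(v)|$, so $|A(v)|/(16g)$ is at least both $g/16$ and $\gamma j(v)/(4t)$. Hence $v$ is unlucky with probability at most $e^{-|A(v)|/(8g)}\leq e^{-g/16}\omega(v)$. By \eqref{eq:weight} and \eqref{eq:par}, the expected number of unlucky outputs in the band is at most
$$tn\,e^{-g/16}=o\big(\ell\cdot g^2e^{-g/16}\log g\big)=o(\ell).$$
By Markov's inequality and Lemma~\ref{lem:thin}, we can fix the palettes so that all are thin and the band has fewer than $\ell/(3a+3)$ unlucky outputs. Do this for every band.

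\medskip\noindent\emph{Step 3: the exceptional outputs.}
Consider one block. Independently offer each color $\alpha\notin U\cup Z$ to at most one of its cells. The cell in row $i$ is chosen with probability $\gamma/(2g)$ if $\alpha\in P_i$, and with probability $\gamma/(2t)$ otherwise. Each color lies in the palettes of exactly $g$ rows of the band, so these probabilities sum to at most $\gamma$. Let $R$ be the set of offered colors.

An exceptional output $v$ in row $i$ takes a color offered to its cell. This color must come from $A(v)$ if $v$ is unlucky, and from $A(v)\cap P_i$ otherwise. If there is no such color, then $v$ \emph{fails}. When $|A(v)|\geq t$, the probability of failure is at most $e^{-\gamma|A(v)|/(4t)}$, whether or not $v$ is unlucky. So in all cases it is at most
$$e^{-\gamma(|A(v)|-t)/(4t)}\leq e^{\gamma(a+1)/4}\omega(v)\leq2\omega(v).$$
By \eqref{eq:weight}, the expected number of failures in the block is at most $t/32$. We can therefore fix the offers so that
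\begin{enumerate}[(a)]
\item at most $t/8$ outputs in the block fail;
\item $\displaystyle\sum_{u\in Q:\,j(u)>0}\frac{|L(u)\cap R|}{j(u)}\leq4\gamma\ell$;
\item $|L(v)\cap R|\leq2\gamma\ell$ for every vertex $v$ of the block.
\end{enumerate}
Indeed, (a) and (b) are each violated with probability at most $1/4$ by Markov's inequality, and (c) is violated with probability at most $(\ell+mt)e^{-\gamma\ell/3}=o(1)$. Do this for every block.

Now color the failed outputs row by row. Each must avoid $R\cup Z$ and the colors given to failed outputs of its block in earlier rows. By (a) and (c), the number of colors left in its list is at least
\begin{equation}\label{eq:left}
\ell-2\gamma\ell-2at-t/8\geq(1-3\gamma)\ell.
\end{equation}
The outputs of a row are independent, and there are $nm\leq\ell^{a+2}$ of them. So by Lemma~\ref{lem:thin}, one thin set suffices for the failed outputs of each row. All cells are now properly colored.

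\medskip\noindent\emph{Step 4: the cliques.}
Consider one block, and let $F$ be the set of colors on its failed outputs, so $|F|\leq t/8$. Call a color \emph{free} if it lies outside $R\cup Z\cup F$. We use Hall's theorem to give the vertices of $Q$ distinct free colors. Suppose that for some $S\subseteq Q$ the set $L(S)=\bigcup_{u\in S}L(u)$ contains fewer than $|S|$ free colors. As in \eqref{eq:left}, every list has at least $(1-3\gamma)\ell$ free colors. Hence $|S|>(1-3\gamma)\ell$ and $|Q\setminus S|<3\gamma\ell$.

Let $p=|U\setminus L(S)|$. The number of free colors in $L(S)\cap U$ is at least
\begin{equation}\label{eq:inside}
\ell-p-at-t/8=q+t/8-p,
\end{equation}
so $p>t/8$. In particular, some color of $U$ occurs in fewer than $3\gamma\ell$ lists of $Q$. By the choice of $U$, the same is true of every color outside $U$. Each $u\in S$ has $j(u)\geq p$, so (b) gives
$$\sum_{u\in S}|L(u)\setminus(U\cup R)|=\sum_{u\in S}j(u)\Big(1-\frac{|L(u)\cap R|}{j(u)}\Big)\geq p\,(|S|-4\gamma\ell)\geq\frac34\,p\ell.$$
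It follows that $|L(S)\setminus(U\cup R)|\geq p/(4\gamma)=10ap$. At most $at+t/8<(8a+1)p$ of these colors lie in $Z\cup F$, so at least $p$ of them are free. Together with \eqref{eq:inside}, this gives more than $q\geq|S|$ free colors in $L(S)$, a contradiction.

\medskip\noindent\emph{Step 5: the apexes.}
The colors on the outputs of a row are covered by $3a+3$ thin sets: the $3a$ sets from Step 1, the palette of the row, the set of colors on its unlucky outputs, and the set of colors on its failed outputs. The neighbors of an apex are outputs of one row, so they use fewer than $\ell$ colors of its list. Give each apex a remaining color.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By Lemma~\ref{lem:choosable}, the disjoint union of $G_0$ and $K_\ell$ has choice number $\ell$. Since $\delta\leq km\leq\ell^{a+2}$, Lemma~\ref{lem:pad} applies to it. We obtain a graph $G$ with $\ch(G)=\ell$ and all degrees in $[\delta,\Delta]$, in which every apex keeps its $\delta\geq r$ neighbors and gains no others. As $s\leq t/4$, Lemma~\ref{lem:rigid} gives $\chi_r(G)>\ell+s$.
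\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We use two forms of the Lov\'asz Local Lemma \cite{AS}. Consider finitely many events $A$, each determined by $\nu(A)\geq1$ members of a family of independent random variables. With positive probability none of the events occurs, provided that one of the following holds.
\begin{enumerate}
\item[(L1)] Each event has probability at most $p$ and shares a variable with at most $d$ events, itself included, where $epd\leq1$.
\item[(L2)] For each variable, the sum of $2^{\nu(A)}\pr(A)$ over the events involving it is at most $1/2$.
\end{enumerate}
Condition (L2) is the general Local Lemma with weights $x_A=2^{\nu(A)}\pr(A)$, since the product of $1-x_A$ over the events involving one variable is then at least $1/2$.

For part (i) we first color a sparse set that meets every neighborhood in many vertices. Such sets were used for ordinary colorings in \cite{Al,T,DOP}.

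\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Put $p=16(r+\log\Delta)/\delta$. We first find a set $W\subseteq V(G)$ and integers $h,D$ such that $h\leq|N_G(v)\cap W|\leq D$ for all $v$, and
\begin{equation}\label{eq:hD}
2r\leq h\leq D\leq\Delta\min\{1,2p\},\qquad r\Delta\,2^{-h/2}\leq D.
\end{equation}
If $p\geq1/2$, take $W=V(G)$, $h=2r$ and $D=\Delta$. Otherwise put each vertex in $W$ independently with probability $p$. The probability that $|N_G(v)\cap W|$ lies outside $[p\delta/2,2p\Delta]$ is at most $2e^{-p\delta/8}=2e^{-2r}\Delta^{-2}$. By (L1) with $d=\Delta^2$, there is a choice of $W$ for which this happens at no vertex. Then $h=\lceil8(r+\log\Delta)\rceil$ and $D=\lfloor2p\Delta\rfloor$ satisfy \eqref{eq:hD}.

Now take lists of size $N=\ell+16D$, and color each vertex of $W$ uniformly and independently from its list. For each vertex $v$ fix a set $S_v\subseteq N_G(v)\cap W$ of size $h$. The bad events are that an edge inside $W$ is monochromatic, and that a set $S_v$ receives fewer than $r$ colors. An event of the first kind has probability at most $1/N$. In an event of the second kind, some $r-1$ vertices of $S_v$ carry all its colors, so the probability is at most $2^h(r/N)^{h-r+1}\leq 2^h(r/N)^{h/2+1}$. Since $16r/N\leq1/2$, the sum in (L2) is at most
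$$\frac{4D}{N}+\Delta\,4^h\Big(\frac rN\Big)^{h/2+1}\leq\frac14+\frac{r\Delta\,2^{-h/2}}{16D}\leq\frac12.$$
So $G[W]$ has a proper coloring from the lists in which every neighborhood sees at least $r$ colors. Each vertex outside $W$ keeps at least $N-D\geq\ell$ colors, so this coloring extends to $G$. Finally, $16D\leq512\Delta\min\{1,(r+\log\Delta)/\delta\}$.
\end{proof}

For part (ii) we show that the neighborhoods in an $\ell$-choosable graph can be trimmed so that no vertex lies in too many of them, however large $\Delta$ is. The next lemma uses a counting argument of the kind found in Alon \cite{A} and in Alon, Cambie and Kang \cite{ACK}.

\begin{lemma}\label{lem:count}
Let $\ell\geq2$, let $G$ be $\ell$-choosable, and let $W\subseteq V(G)$. At most $\ell^{3\ell}|W|$ vertices have $\ell$ or more neighbors in $W$.
\end{lemma}

\begin{proof}
Let $A$ be the set of such vertices outside $W$. In a random partition of $W$ into classes $W_1,\dots,W_\ell$, a vertex of $A$ has a neighbor in every class with probability at least $\ell!/\ell^\ell\geq e^{-\ell}$. Fix a partition for which the set $A'$ of vertices of $A$ with this property has size at least $e^{-\ell}|A|$.

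Give each vertex of $W_i$ the list $\{i\}\times[\ell]$. Give each vertex of $A'$, independently, a list consisting of one uniformly random color from each of these $\ell$ sets. There are $\ell^{|W|}$ ways to choose colors on $W$. Each of them leaves a given vertex of $A'$ with no color with probability at least $\ell^{-\ell}$. Since some choice always extends to $A'$, we have $\ell^{|W|}\exp(-\ell^{-\ell}|A'|)\geq1$. Thus $|A|+|W|\leq((e\ell)^\ell\log\ell+1)|W|\leq\ell^{3\ell}|W|$.
\end{proof}

\begin{lemma}\label{lem:trim}
Let $h\geq\ell\geq2$, and let $G$ be $\ell$-choosable with $\delta(G)\geq h+\ell-1$. There are sets $S_v\subseteq N_G(v)$ of size $h$, one for each vertex $v$, such that every vertex lies in at most $2h\ell^{3\ell}$ of them.
\end{lemma}

\begin{proof}
Fix sets $N'(v)\subseteq N_G(v)$ of size $h+\ell-1\leq2h$. For a nonempty set $W\subseteq V(G)$, consider the pairs $(u,v)$ with $u\in N'(v)\cap W$ and $|N'(v)\cap W|\geq\ell$. By Lemma~\ref{lem:count} there are at most $2h\ell^{3\ell}|W|$ such pairs, so some $u\in W$ is the first entry of at most $2h\ell^{3\ell}$ of them. Starting with $W=V(G)$, repeatedly remove such a vertex $u$. Let $S_v$ consist of the first $h$ vertices of $N'(v)$ to be removed. If $u\in S_v$, then at least $\ell$ vertices of $N'(v)$ were present just before $u$ was removed, so $(u,v)$ was one of the pairs counted at that time.
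\end{proof}

We apply the random sublist method of \cite{Al,KO} to these trimmed sets.

\begin{lemma}\label{lem:sublists}
Let $G$ be $\ell$-choosable, let $r\geq2$ and $s\geq1$ be integers, and put $\pi=(s/(\ell+s))^{r-1}$. Suppose there are sets $S_v\subseteq N_G(v)$ of size $h$, one for each vertex $v$, such that every vertex lies in at most $M$ of them. If
$$eMh\,\ell^{r-1}\,\pr(\Bin(h,\pi)<r)\leq1,$$
then $\ch_r(G)\leq\ell+s+r-2$.
\end{lemma}

\begin{proof}
From each list of size $\ell+s+r-2$ choose a sublist $L'(u)$ of size $\ell$, uniformly and independently. A sublist avoids a given set of at most $r-1$ colors with probability at least $\prod_{i=0}^{r-2}\frac{s+i}{\ell+s+i}\geq\pi$. Let $A_v$ be the event that some set of at most $r-1$ colors meets $L'(u)$ for all $u\in S_v$. If no $A_v$ occurs, then every proper coloring from the sublists is $r$-dynamic, and such a coloring exists. By (L1), it suffices to prove $\pr(A_v)\leq\ell^{r-1}\pr(\Bin(h,\pi)<r)$.

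Fix an order on the colors and an order on $S_v$. For a sequence $(i_1,\dots,i_{r-1})\in[\ell]^{r-1}$, scan $S_v$ while maintaining a set $P$ of colors, initially empty. Call the current vertex $u$ a \emph{miss} if $L'(u)\cap P=\emptyset$. At the $j$th miss, for $j\leq r-1$, add the $i_j$th color of $L'(u)$ to $P$. Given the earlier sublists, each vertex is a miss with probability at least $\pi$. So the scan has fewer than $r$ misses with probability at most $\pr(\Bin(h,\pi)<r)$.

If a set $P^*$ witnesses $A_v$, then for some sequence every added color belongs to $P^*$. These colors are distinct, and no miss can occur once $P=P^*$. Hence this scan has fewer than $r$ misses. A union bound over the $\ell^{r-1}$ sequences completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Note that $\ell\geq2$ and $\Delta\geq4$. Markov's inequality applied to $2^{-\Bin(h,\pi)}$ gives $\pr(\Bin(h,\pi)<r)\leq2^{r-1}e^{-\pi h/2}$. So Lemma~\ref{lem:sublists} applies if
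\begin{equation}\label{eq:check}
eMh(2\ell)^{r-1}\leq e^{\pi h/2}.
\end{equation}

Suppose first that $\pi\delta\geq25r\log\Delta$. Take arbitrary sets $S_v\subseteq N_G(v)$ of size $h=\delta$, and $M=\Delta$. Since $2\ell\leq2\Delta+2\leq\Delta^2$, the left side of \eqref{eq:check} is at most $\Delta^{2r+1}$, and \eqref{eq:check} holds.

Otherwise $\pi\delta\geq25r\ell\log\ell$. Put $h=\lceil24r\ell\log(\ell)/\pi\rceil$. Then $h\geq\ell$ and $h+\ell-1\leq\delta$, so Lemma~\ref{lem:trim} provides sets $S_v$ with $M=2h\ell^{3\ell}$. Let $y=\pi h$, so that $y\geq24r\ell\log\ell>60$. Both $1/\pi$ and $(2\ell)^{r-1}$ are at most $\ell^{2(r-1)}$. Hence the left side of \eqref{eq:check} is at most
$$2e\,y^2\ell^{3\ell+6(r-1)}\leq y^2\ell^{6r\ell}\leq y^2e^{y/4}\leq e^{y/2},$$
as required.
\end{proof}

It remains to deduce the last statement of Theorem~\ref{thm:main}. Suppose \eqref{eq:upper} holds. If $(\ell/s)^{r-1}\leq\Delta/s$, put $s'=s-r+2\geq s/r$. Then $(\ell+s')/s'\leq2r\ell/s$, so part (ii) applies with $s'$ once $C\geq25r(2r)^{r-1}$. Otherwise $\Delta<\ell^{r-1}$, so the first minimum in \eqref{eq:upper} is at least $\log(\Delta)/r$. Then $s\geq C\Delta\log(\Delta)/(r\delta)$, and part (i) gives the result once $C\geq1024r^2$. \qed

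\section{Consequences of Theorems~\ref{thm:main} and~\ref{thm:lower}}\label{sec:consequences}

Let $f_r(\delta,\Delta)$ be the maximum of $\ch_r(G)-\ch(G)$ over all graphs whose degrees lie in $[\delta,\Delta]$. Let $f_r(\ell,\delta,\Delta)$ be the same maximum under the further condition $\ch(G)\leq\ell$, or $0$ if there is no such graph.

\begin{corollary}\label{cor:degrees}
There is an absolute constant $\Delta_0$ such that for all $r\geq2$, $\Delta\geq\Delta_0$ and $2r\leq\delta\leq\Delta$,
$$f_r(\delta,\Delta)=\Theta\Big(\Delta\min\Big\{1,\frac{r+\log\Delta}{\delta}\Big\}\Big),$$
with absolute implied constants. In particular, $f_r(d,d)=\Theta(r+\log d)$ for $d\geq\max\{2r,\Delta_0\}$.
\end{corollary}

\begin{proof}
The upper bound is Theorem~\ref{thm:main}(i). For the lower bound, suppose first that $r\leq8\log\Delta$. Let $c=c(2)$, $\ell=\lfloor c\Delta\rfloor$ and $s=\lfloor c\ell\min\{1,\log(\Delta)/\delta\}\rfloor$. For large $\Delta$ we have $s\geq 1$, and the right side of \eqref{eq:lower} for $r=2$ equals $c\ell\log(\Delta)/s\geq\delta$. Theorem~\ref{thm:lower} gives a graph with $\ch_r(G)-\ch(G)\geq\ch_2(G)-\ch(G)>s$, which suffices.

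Now suppose $r>8\log\Delta$. Put $t=\lceil\Delta/\delta\rceil$ and $\ell=\lfloor4t\log\Delta\rfloor$. Take the complete $t$-partite graph with parts of size $\delta$, and for each part add a vertex whose neighborhood is that part. This graph has maximum degree at most $\Delta$ and at most $4\Delta$ vertices, which split into $t+1$ independent sets. Giving each color to one of these sets at random shows that it is $\ell$-choosable, as $4\Delta e^{-\ell/(t+1)}<1$. Apply Lemma~\ref{lem:pad}. An $r$-dynamic coloring of the resulting graph uses at least $r$ colors on each of the $t$ parts, and different parts use disjoint colors. So the gap is at least $rt-\ell\geq rt/2\geq(r+\log\Delta)\Delta/(4\delta)$.
\end{proof}

The next corollary shows that the exponent $r-1$ in Theorem~\ref{thm:KO} is correct exactly until Theorem~\ref{thm:main}(i) becomes the better bound.

\begin{corollary}\label{cor:full}
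Fix $r\geq2$. If $\max\{2r,\log\Delta\}\leq\delta\leq\Delta$ and $\ell\geq\log\Delta$, then
$$1+f_r(\ell,\delta,\Delta)=\Theta_r\bigg(1+\min\Big\{\frac{\Delta\log\Delta}{\delta},\ \ell\Big(\frac{\log\Delta}{\delta}\Big)^{1/(r-1)}\Big\}\bigg).$$
When $\delta=\Delta$, the assumption $\ell\geq\log\Delta$ can be omitted.
\end{corollary}

\begin{proof}
Put $p=\log(\Delta)/\delta\leq1$ and $\Phi=\min\{\Delta p,\ell p^{1/(r-1)}\}$. For the upper bound, let $G$ have degrees in $[\delta,\Delta]$ and choice number $\ell'\leq\ell$. Its gap is $O_r(\Delta p)$ by Theorem~\ref{thm:main}(i). If $s=\lceil2\ell'(25rp)^{1/(r-1)}\rceil$ is at most $\ell'$, then Theorem~\ref{thm:main}(ii) bounds the gap by $s+r-2$. Otherwise $p=\Omega_r(1)$, and it suffices to bound the gap by $O_r(\ell')$. For this, apply Lemma~\ref{lem:sublists} with $h=\delta$, $M=\Delta$ and $s=K\ell'$, where $K=\lceil4re^{4r+2}\rceil$. Its hypothesis holds because $eMh(\ell')^{r-1}\leq\Delta^{2r+1}$, while $1-\pi\leq r/K$ gives
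$$\pr(\Bin(\delta,\pi)<r)\leq2^\delta(r/K)^{\delta/2}\leq e^{-(2r+1)\delta}\leq\Delta^{-(2r+1)}.$$

For the lower bound we may assume that $\Phi$, and hence $\Delta$, is large in terms of $r$. Let $c=c(r)$, $\ell'=\min\{\ell,\lfloor c\Delta\rfloor\}$ and $\Phi'=\min\{\Delta p,\ell'p^{1/(r-1)}\}$. Then $\ell'\geq\log\Delta$ and $\Phi'\geq c\Phi/2$. Put $s=\lfloor c\Phi'/2\rfloor$, so that $1\leq s\leq c\ell'$. With $\ell'$ in place of $\ell$, the first minimum in \eqref{eq:lower} is at least $\frac12\log\Delta$ and the second is at least $2/(cp)$. So \eqref{eq:lower} holds, and Theorem~\ref{thm:lower} gives a gap larger than $s$.

The upper bound did not use $\ell\geq\log\Delta$. If $\delta=\Delta$ and $\ell<\log\Delta$, then $\Phi=O_r(1)$ and the lower bound is trivial.
\end{proof}

In particular, as $d\to\infty$, the gap stays bounded over $d$-regular graphs of choice number at most $\ell(d)$ if and only if $\ell(d)=O\big((d/\log d)^{1/(r-1)}\big)$. Kim and Ok \cite{KO} deduced $\ch_2(G)\leq\ch(G)+86$ for triangle-free regular graphs from the estimate $\ch(G)=O(d/\log d)$. Thus no weaker estimate on the choice number would by itself give a bounded gap.

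We finish with three bounds in which the error term depends on the choice number alone.

\begin{corollary}\label{cor:ell}
Let $r\geq2$, $\epsilon>0$ and $K\geq1$, and let $G$ be a graph with $\ch(G)=\ell\geq2$.
\begin{enumerate}[\rm (a)]
\item If $\delta(G)\geq25r(\ell+1)^r\log\ell$, then $\ch_r(G)\leq\ell+r-1$.
\item If $\delta(G)\geq25r(1+1/\epsilon)^{r-1}\ell\log\ell$, then $\ch_r(G)\leq(1+\epsilon)\ell+r-1$.
\item If $\Delta(G)\leq K\delta(G)$, then $\ch_r(G)\leq\ell+O_{r,K}(\log\ell)$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (a) and (b), apply Theorem~\ref{thm:main}(ii) with $s=1$ and $s=\lceil\epsilon\ell\rceil$, respectively. For (c), if $\delta(G)<2r$, then greedy coloring gives $\ch_r(G)\leq\Delta(G)^2+1=O_{r,K}(1)$. If (a) applies, we are also done. Otherwise $\log\Delta(G)=O_{r,K}(\log\ell)$, and Theorem~\ref{thm:main}(i) gives the result.
\end{proof}

Parts (a) and (b) allow any maximum degree. For fixed small $\epsilon$ and large $\ell$, the order $\epsilon^{1-r}\ell\log\ell$ of the degree condition in (b) is optimal, by Theorem~\ref{thm:lower} with $s=\lfloor2\epsilon\ell\rfloor$ and $\Delta$ sufficiently large. For $r\geq3$, part (c) improves the error term $O_{r,K}\big((\ell^{r-2}\log\ell)^{1/(r-1)}\big)$ obtained in \cite{KO}. By Corollary~\ref{cor:degrees}, it is optimal for every $r\geq2$, even for regular graphs.

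\end{document}
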